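# The carving-width exponent of quantum link invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maria showed that a Reshetikhin–Turaev invariant with colours of dimension at most $N$ can be computed in time $N^{\frac32\mathrm{cw}}\mathrm{poly}(n)$ from a diagram of size $n$ and carving-width $\mathrm{cw}$. We lower the exponent from $3/2$ to $\omega/2+\varepsilon$, where $\omega$ is the matrix multiplication exponent. We also compute the two-variable HOMFLYPT polynomial in time $((\mathrm{cw}/2)!)^{\omega/2+\varepsilon}\mathrm{poly}(n)$. Finally, we prove that the optimal exponent is the same for every simple Lie algebra and every nontrivial irreducible colour, even on knots. It equals the optimal exponent for contracting arbitrary tensor networks, planar or not.

## 1. Results

A *carving* of a multigraph is a tree whose inner nodes have degree 3 and whose leaves are the vertices of the graph. Each tree edge defines a cut, and the *width* $w$ is the largest size of such a cut. Each inner node splits the vertices into three parts, and the *node width* $u$ is the largest number of edges joining different parts. Thus $w\le u\le 3w/2$.

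The carving-width $\mathrm{cw}$ is the least width of a carving. For planar graphs an optimal carving can be found in polynomial time [ST]. We write $\mathrm{tw}$ for the treewidth of a diagram, and $n$ for its number of crossings plus its number of components. All algorithms are deterministic, and $\varepsilon>0$ is an arbitrary constant.

### Previous results

- Maria [Ma] considers a fixed ribbon category of $\mathbb Z[q]$-modules and free colours of rank at most $N$. The invariant is computed in time $N^{\frac32\mathrm{cw}}\mathrm{poly}(n)$.
- Li [Li] obtains time $N^{u}\mathrm{poly}(n)$ along a given contraction sequence of node width $u$, called contraction-width there. In terms of $\mathrm{cw}$, the resulting guarantee again has exponent $3/2$.
- These bounds cover the HOMFLYPT polynomial one $\mathfrak{sl}_N$ specialisation at a time. For the two-variable polynomial, Burton's algorithm [Bu] takes time $((2\,\mathrm{tw})!)^4\mathrm{poly}(n)$, as quoted in [MQ]. The Hecke algebra method of [MQ] applies to closed braids.
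- The Jones polynomial is #P-hard [JVW].

### New results

It is known that $\omega<2.3714$ [ADV+], and a recent preprint proves $\omega\le 9/4$ [Op]. These give $\omega/2<1.186$ and $\omega/2\le 1.125$ respectively. Our proofs use neither bound.

**Theorem 1.** In the setting of Maria's theorem, the invariant can be computed in time
$$N^{(\omega/2+\varepsilon)\,\mathrm{cw}}\,\mathrm{poly}(n)$$
and space $N^{\mathrm{cw}}\mathrm{poly}(n)$. Along any given carving, the time is $N^{w+(\omega-2+\varepsilon)(u-w)}\mathrm{poly}(n)$. If the structure matrices are part of the input, the same bounds hold with $n$ replaced by the input length.

The second bound improves on Li's whenever $u>w$. The next theorem removes the dependence on $N$ for the vector representations of $\mathfrak{sl}_N$.

**Theorem 2.** The two-variable HOMFLYPT polynomial can be computed in time
$$((\mathrm{cw}/2)!)^{\omega/2+\varepsilon}\,\mathrm{poly}(n),$$
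and hence in time $(\mathrm{tw}!)^{\omega/2+\varepsilon}\mathrm{poly}(n)$.

To discuss optimality, let $\mathrm{TN}_d$ be the following problem, for $d\ge2$. The input is a multigraph of maximum degree 4, not necessarily planar, with a carving of width $w$ and an integer tensor at each vertex. Every edge index takes $d$ values. The output is the contraction: the sum, over all edge labellings, of the product of the tensor entries. Let $\tau_d$ be the infimum of those $t\ge0$ for which $\mathrm{TN}_d$ is solvable in time $d^{tw}\mathrm{poly}(\text{input length})$.

Let $\mathfrak g$ be a complex simple Lie algebra and $V$ an irreducible module of finite dimension $N\ge2$. Let $J_V$ be the Reshetikhin–Turaev polynomial with all components coloured $V$. Let $\tau(\mathfrak g,V)$ be the infimum of those $t\ge0$ for which $J_V$ is computable in time $N^{t\,\mathrm{cw}}\mathrm{poly}(n)$.

**Theorem 3.** Fix $\mathfrak g,V,d,\varepsilon$. Then $\mathrm{TN}_d$ can be solved in polynomial time with an oracle for $J_V$, queried only on knot diagrams with
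$$N^{\mathrm{cw}}=O\big(d^{(1+\varepsilon)w}\big).$$
Consequently there is a single number $\tau\le\omega/2$ such that $\tau(\mathfrak g,V)=\tau_d=\tau$ for all $\mathfrak g,V,d$. Restricting to knots does not change it.

**Corollary 4.** For every $\mathfrak g$ and $V$ as above:

1. Computing $J_V$ on knots is #P-hard.
2. If $\tau(\mathfrak g,V)<\omega/2$, then for some $\delta>0$, triangles can be counted in time $(2^k)^{\omega-\delta}\mathrm{poly}(s)$ in every graph on $\{0,1\}^k$ whose adjacency relation is given by a Boolean formula of size $s$.
3. If $\tau(\mathfrak g,V)<1$, then for some $\delta>0$, satisfiability of size-$s$ formulas in $k$ variables is decidable in time $2^{(1-\delta)k}\mathrm{poly}(s)$. Hence $\mathsf{NTIME}[2^{O(n)}]$ is not contained in non-uniform $\mathsf{NC}^1$.
4. If the HOMFLYPT polynomial of knots is computable in time $2^{O(\mathrm{cw})}\mathrm{poly}(n)$, then $\tau=0$, and the conclusions of 2 and 3 hold.

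So improving Theorem 1 for even one of these invariants would improve tensor network contraction in general. Theorem 3 is an unconditional equivalence. We do not prove that $\tau=\omega/2$. No result here assumes the Exponential Time Hypothesis, whose refutation was recently announced [ETH].

### Credit for techniques

Theorem 1 is a direct application of fast matrix multiplication along a decomposition, a technique due to Dorn [Do] and developed for tensor networks in [AKK]. The main work is in Theorems 2 and 3.

Theorem 2 combines Maria's decomposition into tangles with the classical seminormal path basis. Its blockwise contraction is familiar from symmetric tensor networks [SPV].

Theorem 3 uses interpolation in the tradition of [JVW], a basis search from automata theory [Tz], and the encoding of data in invariant subspaces [KBLW]. Density arguments for the Jones representations appear in [FLW, Ku]. Our replacement for them, Proposition 9, works for every $\mathfrak g$ and $V$.

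## 2. Proof of Theorem 1

**Lemma 5.** Fix $\sigma\in(\omega,3]$. Let $M=\max(ab,bc,ac)$. The product of an $a\times b$ and a $b\times c$ integer matrix can be computed with
$$O\big(M^{3-\sigma}(abc)^{\sigma-2}\big)\le O(M^{\sigma/2})$$
operations, storing $O(M)$ numbers. These numbers have length polynomial in $\log M$ and the length of the entries.

*Proof.* The exponent $\omega$ is the same over $\mathbb Q$ and $\mathbb C$ [BCS, Ch. 15]. So a fixed rational bilinear algorithm, applied recursively to depth $O(\log m)$, multiplies $m\times m$ matrices with $O(m^\sigma)$ operations and $O(m^2)$ storage.

Take $m=\min(a,b,c)$, so that $abc=Mm$ and $m^2\le M$. Cutting the matrices into $m\times m$ blocks gives total cost $O(abc\,m^{\sigma-3})=O(Mm^{\sigma-2})$. Both bounds follow. ∎

*Proof of Theorem 1.* Put the diagram in Morse position. By definition, the invariant is the contraction of a network with a four-index tensor at each crossing and a two-index tensor at each cup, cap and twist. Absorb the latter into neighbouring crossings, and evaluate crossing-free components separately. This gives a network on the graph of the diagram, in which every index takes at most $N$ values.

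After clearing any negative powers of $q$, its value is a polynomial of polynomially bounded degree. By interpolation it suffices to evaluate it at polynomially many small integers $q$. All partial contractions are then integers of polynomial length.

Root the carving by subdividing an edge. For each node, compute the contraction of the vertices below it, as a table indexed by the labels of the outgoing edges. Suppose the two children have vertex sets $S_1,S_2$, and let $S_3$ be the remaining vertices. Let $a,b,c$ count the labellings of the $S_1S_3$, $S_1S_2$ and $S_2S_3$ edges respectively.

After reindexing, the new table is the product of an $a\times b$ and a $b\times c$ matrix. Here $ab,bc,ac\le N^w$ and $abc\le N^u$. Lemma 5 bounds the cost by $O(N^{w+(\sigma-2)(u-w)})\le O(N^{\sigma w/2})$. Take $\sigma$ close to $\omega$, and use an optimal carving for the first bound. ∎

The first two paragraphs of this proof also give $\tau(\mathfrak g,V)\le\tau_N$. The last two give $\tau_d\le\omega/2$.

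## 3. Widths and programs

**Lemma 6.** A link diagram satisfies $\mathrm{cw}\le\max(4,\,2\,\mathrm{tw}+2)$.

*Proof.* By [RS] there is a branch decomposition of width at most $\mathrm{tw}+1$. This is a tree with inner degree 3 whose leaves are the graph's edges, such that each tree edge separates the incident edges of at most $\mathrm{tw}+1$ vertices.

For each crossing $x$, some tree edge splits its four half-edges two against two. Otherwise, orient every tree edge towards the majority. A sink would be a leaf holding at least three of the half-edges, or an inner node with at most one in each branch. Both are impossible.

Subdivide such an edge and attach $x$ there as a new leaf. Route each half-edge of $x$ through the tree to the leaf of its graph edge. A segment of an original tree edge carries at most two half-edges of $x$, and none unless that tree edge separates the edges at $x$. A new pendant edge carries four half-edges. Pruning the original leaves gives the required carving. ∎

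We use two further elementary facts.

- Taking subgraphs, smoothing crossings and suppressing degree-2 vertices do not increase carving-width.
- **Substitution.** Replace each vertex by a bounded-degree network whose vertices can be ordered so that every initial segment has $O(1)$ outgoing edges. A carving of width $w$ then becomes one of width $\max(w,O(1))$: attach a caterpillar at each leaf.

A *row* is a word in the letters $V,V^*$, identified with the corresponding tensor product. Its dual is obtained by reversing it and dualising each letter. A *state* on a row $X$ is a map $\mathbf 1\to X$. A *gate* is a map between rows.

A *program* is an expression tree that builds states by three operations:

- start with the state $1$ on the empty row;
- apply $1\otimes g\otimes1$, for a gate $g$ from a fixed finite set;
- *join* states on $X\otimes Y$ and $Y^*\otimes Z$ by nested caps, giving a state on $X\otimes Z$.

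The final row is empty, so a program has a scalar value. Its *width* is the length of its longest row.

Drawing the gates as boxes turns a program into a planar diagram. The edges leaving a subprogram all pass through its last row. Hence a program of width $W$ gives a diagram of carving-width at most $\max(W,O(1))$.

## 4. Proof of Theorem 2

### From a diagram to a program

The HOMFLYPT polynomial is multiplicative, up to explicit factors, under split union and connected sum. By separating components and smoothing nugatory crossings, we may assume that the graph is loopless and 2-connected. One can then find in polynomial time an optimal carving in which both sides of every cut are connected [ST].

We follow [Ma, §§3–4]. The vertices below a tree edge span a tangle in a disc, and a base point on the boundary turns this tangle into a state. At an inner node, the edges between the two children are consecutive on both boundaries, because the rest of the graph is connected. After moving base points, the parent state is therefore a join.

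To move a base point past one endpoint, pull that strand behind the tangle. This appends at most $\mathrm{cw}$ crossings and a curl.

Every crossing and curl is a bounded composite of cups, caps and crossings of two upward strands. We obtain a program over these gates, of polynomial size and width $W=\mathrm{cw}+O(1)$.

### The path basis

We evaluate the program on the vector representation $V$ of $U_q(\mathfrak{gl}_N)$. Its braiding satisfies $R-R^{-1}=q-q^{-1}$. The value is the framed HOMFLYPT polynomial at $a=q^N$, $z=q-q^{-1}$.

The simple modules $V_\lambda$ are indexed by nonincreasing $\lambda\in\mathbb Z^N$. Their quantum dimensions are
$$d_\lambda=\prod_{i<j}\frac{[\lambda_i-\lambda_j+j-i]}{[j-i]},\qquad [m]=\frac{q^m-q^{-m}}{q-q^{-1}}.$$
Write $\lambda\nearrow\mu$ if both are nonincreasing and $\mu=\lambda+e_i$. The *content* of this step is $\mu_i-i$. We have
$$V_\lambda\otimes V=\bigoplus_{\mu:\,\lambda\nearrow\mu}V_\mu,\qquad V_\mu\otimes V^*=\bigoplus_{\lambda:\,\lambda\nearrow\mu}V_\lambda .$$

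For an up step $(\lambda,\mu)$, choose an inclusion $\iota_{\lambda\mu}:V_\mu\to V_\lambda\otimes V$. Let $p_{\lambda\mu}$ be the module map with $p_{\lambda\mu}\iota_{\lambda\mu}=1$. To the down step $(\mu,\lambda)$, assign the inclusion
$$(p_{\lambda\mu}\otimes1)(1\otimes\mathrm{cup}):V_\lambda\to V_\mu\otimes V^*.$$

Composing these inclusions gives a basis of the invariant states on a row $X$. It is indexed by paths from $0$ to $0$ that go up at each $V$ and down at each $V^*$. If $X$ has $r$ letters of each kind, the number of paths is $\dim\mathrm{End}_{U_q}(V^{\otimes r})\le r!$. So every state in the program has at most
$$\Delta=\lfloor W/2\rfloor!\le(\mathrm{cw}/2)!\,\mathrm{poly}(n)$$
coordinates.

The gates act locally on paths. For cups and caps the rules are as follows, where each $\mu$ or $\mu'$ lies one step above the neighbouring $\lambda$ or $\lambda'$.

| Gate | Action |
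|---|---|
| $V^*\otimes V\to\mathbf 1$ | $(\mu,\lambda,\mu')\mapsto\delta_{\mu\mu'}\,(\mu)$ |
| $V\otimes V^*\to\mathbf 1$ | $(\lambda,\mu,\lambda')\mapsto\delta_{\lambda\lambda'}\,(d_\mu/d_\lambda)\,(\lambda)$ |
| $\mathbf 1\to V\otimes V^*$ | $(\lambda)\mapsto\sum_\mu(\lambda,\mu,\lambda)$ |
| $\mathbf 1\to V^*\otimes V$ | $(\mu)\mapsto\sum_\lambda(d_\lambda/d_\mu)\,(\mu,\lambda,\mu)$ |

The first rule is $p_{\lambda\mu}\iota_{\lambda\mu'}=\delta_{\mu\mu'}$. The second is the partial trace of $\iota_{\lambda\mu}p_{\lambda'\mu}$, evaluated by Schur's lemma and the full quantum trace. The third is $\sum_\mu\iota_{\lambda\mu}p_{\lambda\mu}=1$. The fourth follows from the second by the zigzag identity.

We claim that the inclusions can be scaled so that, for two up steps with contents $c,c'$,
$$R:(\lambda,\mu,\nu)\mapsto\alpha\,(\lambda,\mu,\nu)+(q^{-1}+\alpha)\,(\lambda,\mu',\nu),\qquad \alpha=\frac{q-q^{-1}}{1-q^{2(c-c')}}.\tag{1}$$
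Here $\mu'$ is the other weight between $\lambda$ and $\nu$. The second term is omitted if there is none.

On standard tableaux, (1) is Hoefsmit's seminormal form of the simple Hecke module $S^\mu$ [Ra]. For each partition $\mu$ with at most $N$ rows, fix an isomorphism $\phi_\mu:S^\mu\to\mathrm{Hom}(V_\mu,V^{\otimes|\mu|})$, using quantum Schur–Weyl duality [Ji].

For $\lambda\nearrow\mu$, consider the two maps
$$t\mapsto\phi_\mu(t\text{ extended to }\mu),\qquad t\mapsto(\phi_\lambda(t)\otimes1)\iota_{\lambda\mu}.$$
Both embed $S^\lambda$ in the restriction of $\mathrm{Hom}(V_\mu,V^{\otimes|\mu|})$ to the next smaller Hecke algebra, where it has multiplicity one. Scale $\iota_{\lambda\mu}$ to make them equal. Then (1) holds after composition with the injective map $\phi_\lambda(t)\otimes1\otimes1$, so it holds for partitions.

All weights on our paths have entries at least $-W$. Tensoring on the left by the one-dimensional module of weight $(-W,\dots,-W)$ transfers the choice of inclusions to these weights. It preserves differences of contents. This proves the claim.

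### Cost

Store each state as a dictionary indexed by paths. By the rules above, a gate costs $\Delta\,\mathrm{poly}(n,N)$ operations.

Consider a join of states on $X\otimes Y$ and $Y^*\otimes Z$. The tensor product of two basis states is the basis state of the concatenated path. By the cap rules, the nested caps annihilate it unless its $Y^*$-part retraces its $Y$-part. In that case they delete both parts and multiply by a scalar depending only on the $Y$-part.

Absorb these scalars into the first state. For each weight $\lambda$ at the end of the $X$-part, the join is now an $a_\lambda\times b_\lambda$ by $b_\lambda\times c_\lambda$ matrix product. Here $a_\lambda$ counts the $X$-paths from $0$ to $\lambda$, and $b_\lambda,c_\lambda$ count the $Y$-paths and $Z$-paths from $\lambda$ to $0$.

Each of $\sum a_\lambda b_\lambda$, $\sum b_\lambda c_\lambda$ and $\sum a_\lambda c_\lambda$ is the dimension of a state space, so is at most $\Delta$. By Lemma 5 and $\sigma\ge2$, the cost of the products is at most a constant times
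$$\sum_\lambda(a_\lambda b_\lambda+b_\lambda c_\lambda+a_\lambda c_\lambda)^{\sigma/2}\le(3\Delta)^{\sigma/2}.$$

Take integers $q,N\ge2$ of size $O(n)$. All local coefficients have a common denominator of polynomial length, namely a polynomially bounded power of $q\prod_{1\le j\le N+2W+1}(q^{2j}-1)$. The program has polynomial size, so after clearing denominators all numbers have polynomial length.

The HOMFLYPT polynomial is a Laurent polynomial with exponents $O(n)$ in $a$ and $z$. For fixed $q$, vary $N$ and interpolate in $a$. Then vary $q$ and interpolate in $z$. This proves the first bound of Theorem 2, and Lemma 6 gives the second. ∎

## 5. Proof of Theorem 3

Fix $\mathfrak g$ and $V$, with a rational basis of $V$. In this section rows are ordinary tensor products of $V$ and $V^*$, and gates are linear maps. A *wiring* is a composite of flips of adjacent factors and the standard cups and caps.

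Let $(x_a)$ be an orthonormal basis of $\mathfrak g$ for a positive rational multiple of the Killing form. Let $C_X$ be the action of the Casimir element $\sum_a x_a^2$ on a row $X$. We scale the form so that all Casimir eigenvalues are nonnegative integers. The kernel of $C_X$ is the space of invariants.

Write $P_c$ for the spectral projectors of $C_X$, and put
$$x^{C_X}=\sum_c x^cP_c\qquad(x\in\mathbb C).$$
In particular $0^{C_X}=P_0$. On $V\otimes V^*$ and on $V^*\otimes V$, Schur's lemma gives
$$\mathrm{cup}\circ\mathrm{cap}=N P_0.\tag{2}$$

We use the following standard properties of the Reshetikhin–Turaev functor [Tu, Ka, Lu]. Here $v$ is a suitable root of $q$, and the scaling of the form is chosen to match.

- **(Q1)** Tangles are sent to matrices over $\mathbb Z[v^{\pm1}]$. At $v=1$, crossings become flips, and cups and caps become the standard ones.
- **(Q2)** Let $\theta_X$ be the full ribbon twist on the strands of $X$. Its matrix is diagonalisable over $\mathbb Q(v)$ with eigenvalues $v^c$, where $c$ runs over the eigenvalues of $C_X$. Moreover $\theta_X=1+(v-1)C_X+O((v-1)^2)$.

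Let $\mathcal G$ be the finite set of gates consisting of the flips, cups and caps, and the maps $2^{C_X}$ for rows $X$ of length at most 4.

We first show that knots simulate $\mathcal G$. Next, $\mathcal G$ simulates its Zariski closure, and this closure contains all linear combinations of wirings. Finally, such combinations simulate arbitrary networks.

### 5.1 Knots simulate $\mathcal G$

**Lemma 7.** A program over $\mathcal G$ of width $W$ can be evaluated in polynomial time, using $J_V$ on knot diagrams of carving-width at most $W+O(1)$.

*Proof.* Draw the program as an oriented planar diagram, with an arbitrary over/under choice at each flip and a box for each gate $2^{C_X}$. Regard strands as running straight through boxes. The diagram then consists of closed curves.

*Reduction to one curve.* Just below each box, apply a Reidemeister II move to each pair of neighbouring strands. This does not change the value. The value is multiplicative over connected components of the diagram, so assume the diagram is connected.

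If there is more than one curve, two different curves now cross. One corner of that crossing is bounded by an incoming and an outgoing arc. Viewed sideways, these two arcs form $\mathrm{cup}\circ\mathrm{cap}$. By (2) we may replace them by a two-strand box $0^{C}$, recording a factor $N$. Since strands run straight through the new box, the two curves merge.

Repeat until one curve remains. Each crossing is used at most once.

*Interpolation.* Let $D_{ij}$ be obtained by replacing every box $2^{C_X}$ by $\theta_X^i$ and every box $0^{C_X}$ by $\theta_X^j$. It is a knot diagram. By substitution, its carving-width is at most $W+O(1)$, independently of $i$ and $j$.

By (Q2), the spectral projectors
$$P_c(v)=\prod_{c'\ne c}\frac{\theta_X-v^{c'}}{v^c-v^{c'}}$$
are regular at $v=1$, with $P_c(1)=P_c$. Expanding every box into these projectors gives
$$J_V(D_{ij})=\sum_{a,b=0}^{M}v^{ia+jb}f_{ab}(v).$$
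Here $M$ is linear in the number of boxes. The functions $f_{ab}\in\mathbb Q(v)$ are regular at $1$ and independent of $i,j$.

The equations for $0\le i,j\le M$ have as their matrix a Kronecker product of two invertible Vandermonde matrices. Solve them over $\mathbb Q(v)$, in polynomial time. By (Q1), the value of the diagram with boxes is $\sum_a2^af_{a0}(1)$. ∎

### 5.2 Passing to the Zariski closure

A *$K$-word* is a composite of maps $1\otimes g\otimes1$, with $g\in\mathcal G$, in which every row has length at most $K$. Let $\overline M_K(X,Y)\subseteq\mathrm{Hom}_{\mathbb C}(X,Y)$ be the Zariski closure of the set of $K$-words from $X$ to $Y$. Call a gate *attainable* if it lies in some $\overline M_K$.

**Lemma 8.** Fix a finite set $\mathcal H$ of attainable gates with rational entries. Given a program over $\mathcal G\cup\mathcal H$ of width $W$, one can in polynomial time express its value as a rational linear combination of values of programs over $\mathcal G$ of width $W+O(1)$.

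*Proof.* Since $\mathcal H$ is fixed, it suffices to eliminate one gate $h\in\overline M_K(X,Y)$. Suppose it occurs $m$ times.

For a map $g$ between rows of length at most $K$, let $\nu(g)$ be the vector of all monomials of degree $m$ in the entries of $g$. As $g$ has boundedly many entries, $\nu(g)$ has $\mathrm{poly}(m)$ coordinates. If every occurrence of $h$ is replaced by $g:X\to Y$, the value of the program is a linear function of $\nu(g)$.

A linear form vanishing on $\nu(g)$ for all $K$-words $g:X\to Y$ defines a polynomial vanishing on those words, and hence on $h$. So $\nu(h)$ lies in the span of these vectors.

We find a basis of this span as follows. For each row $Y'$ of length at most $K$, keep a list of $K$-words $X\to Y'$. Start with only the empty word. Repeatedly extend a listed word by one letter, and keep the result if its $\nu$-vector enlarges the span of the relevant list.

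For a fixed letter $a$, the vector $\nu(ag)$ depends linearly on $\nu(g)$. So when no extension is kept, induction on length shows that the lists span the vectors of all $K$-words from $X$. Only $\mathrm{poly}(m)$ words are kept. Each therefore has polynomial length and entries of polynomial bit length.

Now solve $\nu(h)=\sum_i r_i\nu(g_i)$ over $\mathbb Q$. The required programs are those with $g_i$ in place of $h$, taken with coefficients $r_i$. Their width is at most $W+K$. ∎

### 5.3 Linear combinations are attainable

**Proposition 9.** Every linear combination of wirings with the same source and target is attainable.

*Proof.* Composition and tensor product are polynomial maps, and $\mathcal G$ generates all wirings. Hence any network of attainable gates is attainable. The required $K$ depends only on the shape of the network and on the values of $K$ for its gates. Each $\overline M_K(X,X)$ is a monoid and is closed in the Euclidean topology.

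For rows of length at most 4, the polynomial curve $x^{C_X}$ lies in $\overline M_4$ at $x=1,2,4,\dots$. It therefore lies there for all $x\in\mathbb C$.

Fix a row $X=X_1\otimes\dots\otimes X_r$, and define
$$\mathfrak L=\{Y\in\mathrm{End}(X):\text{ for some }K,\ e^{sY}\in\overline M_K\text{ for all }s\in\mathbb C\}.$$
The Lie product formula $e^{Y+Y'}=\lim_m(e^{Y/m}e^{Y'/m})^m$ shows that $\mathfrak L$ is a vector space. We also have a tangent rule:

> **(T)** If a polynomial curve $g(x)=1+x^cY+O(x^{c+1})$, with $c\ge1$, lies in one $\overline M_K(X,X)$, then $Y\in\mathfrak L$.

Indeed, if $x_m^c=s/m$, then $g(x_m)^m\to e^{sY}$.

For $i\ne j$ put $\Omega_{ij}=\sum_a x_a^{(i)}x_a^{(j)}$, where the superscript names the factor acted on. Let $\mathcal B\subseteq\mathrm{End}(X)$ be the unital *associative* algebra generated by the $\Omega_{ij}$.

**Step 1: $\mathcal B\subseteq\mathfrak L$.** Adjoin an auxiliary row $U=V\otimes V^*$. On $U\otimes X$ put $\Omega_{Ui}=\sum_a x_a^{(U)}x_a^{(i)}$. We have
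$$2\Omega_{Ui}=C_{U\otimes X_i}-C_U-C_{X_i},$$
and the three terms commute. So $e^{s\Omega_{Ui}}$ is attainable, with $K$ independent of $s$.

Let $\Phi$ act on $\mathrm{End}(U)\otimes\mathrm{End}(X)$ by projecting the first factor onto its invariants. Since $\mathrm{End}(U)=U\otimes U^*$, applying $\Phi$ amounts to attaching the four-strand gate $0^{C_{U\otimes U^*}}$. Hence
$$Z_{ij}(s,t)=\Phi\big(e^{s\Omega_{Ui}}e^{t\Omega_{Uj}}\big)$$
is attainable.

Equivalently, $\Phi$ averages the conjugates by $\gamma\otimes1$, with $\gamma$ in the simply connected compact group of $\mathfrak g$. The operators $\Omega_{Ui}$ vanish on $U^{\mathfrak g}\otimes X$, and each $\gamma\otimes 1$ fixes this space pointwise. So $Z_{ij}(s,t)$ is the identity on it.

The invariants of $\mathfrak g\otimes\mathfrak g$ form a line, and $x_a\otimes x_b$ projects to $\frac{\delta_{ab}}{\dim\mathfrak g}\sum_e x_e\otimes x_e$. Multiplication $\mathfrak g\otimes\mathfrak g\to\mathrm{End}(U)$ is equivariant. It follows that
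$$\partial_s\partial_tZ_{ij}(0,0)=\frac{1}{\dim\mathfrak g}\,C_U\otimes\Omega_{ij}.\tag{3}$$

Take any product $Z=Z_{i_1j_1}(s_1,t_1)\cdots Z_{i_pj_p}(s_p,t_p)$, with $p\ge0$. The space $U^{\mathfrak g}$ is a line and $\dim U>1$. So $C_U$ has a least positive eigenvalue $c$, with projector $P_c$. Closing the auxiliary strands into a loop gives
$$\mathrm{tr}_U\big(Z\,(x^{C_U}\otimes1)\big)=1_X+x^c\,\mathrm{tr}_U\big(Z\,(P_c\otimes1)\big)+O(x^{c+1}).$$
This curve lies in one $\overline M_K$. By (T), $\mathrm{tr}_U(Z(P_c\otimes1))\in\mathfrak L$ for all values of the parameters.

As $\mathfrak L$ is a finite-dimensional vector space, it also contains the derivatives with respect to these parameters. Differentiate once in each of $s_1,t_1,\dots,s_p,t_p$ at zero. By (3), the result is
$$\mathrm{rank}(P_c)\Big(\frac{c}{\dim\mathfrak g}\Big)^p\,\Omega_{i_1j_1}\cdots\Omega_{i_pj_p}.$$
The scalar is nonzero, so $\mathcal B\subseteq\mathfrak L$.

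**Step 2: every element of $\mathcal B$ is attainable.** Choose a basis $Y_1,\dots,Y_m$ of $\mathcal B$. The products $e^{s_1Y_1}\cdots e^{s_mY_m}$ lie in $\mathcal B$ and in one $\overline M_K$. By the inverse function theorem they fill a neighbourhood of $1$ in $\mathcal B$. That neighbourhood is Zariski dense in $\mathcal B$, so $\mathcal B\subseteq\overline M_K$.

**Step 3: wirings.** By bending inputs into outputs, it suffices to treat states on $X$. Up to a scalar, such a wiring is the state $\psi_\pi$ of a perfect matching $\pi$ between the letters $V$ and the letters $V^*$.

For a matched pair $i,j$, the operator $\mathrm{cup}\circ\mathrm{cap}$ on these factors is a polynomial in $\Omega_{ij}$. This follows from (2), because $C_{X_i\otimes X_j}$ is $2\Omega_{ij}$ plus a scalar. So the product $E_\pi$ of these operators over all pairs of $\pi$ lies in $\mathcal B$.

Fix a matching $\pi_0$. Then $E_\pi\psi_{\pi_0}=N^{\ell(\pi)}\psi_\pi$, where $\ell(\pi)$ is the number of cycles in $\pi\cup\pi_0$. Hence
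$$\sum_\pi a_\pi\psi_\pi=\Big(\sum_\pi a_\pi N^{-\ell(\pi)}E_\pi\Big)\psi_{\pi_0}$$
is attainable. ∎

### 5.4 Encoding arbitrary networks

**Lemma 10.** Fix $d$ and $\varepsilon$. There is a finite set $\mathcal H$ of rational linear combinations of wirings with the following property. Every instance of $\mathrm{TN}_d$ of width $w$ can be converted, in polynomial time, into a program over $\mathcal H$ with the same value, whose width $W$ satisfies $N^W=O(d^{(1+\varepsilon)w})$.

*Proof.* **Finitely many tensors.** First contract all loops. Write each tensor as $T=\sum_{j=0}^{\ell}2^jT_j$, where the $T_j$ have entries in $\{0,\pm1\}$. Then $T(x)$ is the upper right entry of
$$\begin{pmatrix}1&T_\ell(x)\\0&2\end{pmatrix}\cdots\begin{pmatrix}1&T_0(x)\\0&2\end{pmatrix}.$$
So $T$ can be replaced by a chain of tensors that pass along the tuple $x$ and one matrix index. The new tensors have at most 10 indices and entries in $\{0,\pm1,2\}$, so they come from a finite set. The width becomes at most $\max(w,10)$, which we again call $w$.

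**The code space.** Let $B=V^{\otimes b}\otimes(V^*)^{\otimes b}=\mathrm{End}(V^{\otimes b})$. This row is self-dual, and its nested caps give the form $\mathrm{tr}(xy)$. Let $A\subseteq B$ be the rational span of the permutations of the $b$ factors. Its elements are linear combinations of wirings. The form is nondegenerate on $A$, because $A$ is closed under transposition and $\mathrm{tr}(xx^{\mathsf T})>0$ for $x\neq0$.

Apply Schur–Weyl duality for $GL(V)$. Let $f_\lambda$ and $s_\lambda$ be the dimensions of the paired simple modules of $S_b$ and $GL(V)$. Then
$$N^b=\sum f_\lambda s_\lambda,\qquad \dim A=\sum f_\lambda^2,\qquad \sum s_\lambda^2=\dim\mathrm{Sym}^b(\mathrm{End}\,V)\le(b+1)^{N^2}.$$
Cauchy–Schwarz gives $\dim A\ge N^{2b}/(b+1)^{N^2}$. We can therefore fix $b$ so large that $k=\lfloor\log_d\dim A\rfloor$ satisfies
$$k\ge10,\qquad N^{2b}\le d^{(1+\varepsilon)k}.\tag{4}$$

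**A program on cables.** A *cable* is the space $E=(\mathbb Q^d)^{\otimes k}$, made self-dual by the standard bilinear form. Each of its $k$ slots either holds an edge index or is *blank*, meaning that it holds a fixed standard basis vector. We use the following finitely many gates:

- create a cable holding one vertex tensor, padded with blanks;
- swap two adjacent slots, which involves at most two cables;
- create or delete a blank cable.

Traverse the rooted carving, keeping each partial contraction in as few cables as possible. At a merge, use blank cables and swaps to put the shared edges in cables of their own. Place these at the right end of the first state and the left end of the second, in matching positions. Join the two states, compact the slots, and delete the blank cables.

Every row holds at most $w$ edge indices, and needs only enough cables to store them in two separate groups. It therefore has at most $w/k+2$ cables. The program has polynomial size and computes the value of the network.

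**Replacing cables by strands.** Let $(e_i)$ be the standard basis of $E$. Since $d^k\le\dim A$, we can choose $y_i,y_i^*\in A$ with $\mathrm{tr}(y_iy_j^*)=\delta_{ij}$. Define
$$\iota(e_i)=y_i,\qquad p(x)=\sum_i\mathrm{tr}(xy_i^*)\,e_i,\qquad \kappa(x)=\sum_i\mathrm{tr}(xy_i^*)\,y_i^*.$$

Replace each cable by the row $B$, and each gate $g:E^{\otimes r}\to E^{\otimes s}$ by $\iota^{\otimes s}\,g\,p^{\otimes r}$. Before each join, apply $\kappa$ to every shared cable of the second state. We have $p\iota=1$ and $\mathrm{tr}(y_i\kappa(y_j))=\delta_{ij}$, so the value is unchanged.

The new gates form a finite set of rational linear combinations of wirings. The width is $W\le2b(w/k+2)$, and (4) gives $N^W=O(d^{(1+\varepsilon)w})$. ∎

### 5.5 Conclusion

Apply Lemma 10 to an instance of $\mathrm{TN}_d$. The gates it uses are attainable by Proposition 9. Remove them with Lemma 8, and evaluate the resulting programs with Lemma 7. The last two steps add only a constant to the width. This is the required reduction. The degree of its polynomial running time depends on $\mathfrak g,V,d,\varepsilon$.

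Let $\tau^{\mathrm{knot}}(\mathfrak g,V)$ be the exponent for knots. Letting $\varepsilon\to0$ and using Section 2, we get
$$\tau_d\le\tau^{\mathrm{knot}}(\mathfrak g,V)\le\tau(\mathfrak g,V)\le\tau_N\le\omega/2$$
for all $d,\mathfrak g,V$. Every $N\ge2$ is the dimension of an irreducible $\mathfrak{sl}_2$-module. So $\tau_d\le\tau_N$ for all $d,N\ge2$. Hence all the $\tau_d$ coincide, and the first three inequalities are equalities. ∎

## 6. Proof of Corollary 4

Let $\varphi$ be a formula of size $s$ and fan-in two, in $k$ variables. Its truth table is computed by the following network with $k$ open Boolean edges.

Start with $k$ all-ones vectors. Evaluate $\varphi$ on a stack, always treating the larger subformula first, so that the stack has height $O(\log s)$. Reading a variable uses a three-index copy tensor, and each connective uses a tensor with at most three indices. Finally, force the result to be true. In this order, every initial segment of the network has at most $k+O(\log s)$ outgoing edges.

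Closing the open edges with all-ones vectors counts the satisfying assignments. Together with the reduction of Theorem 3, this proves part 1.

It also gives a counting algorithm with running time $2^{(\tau+\varepsilon)k}\mathrm{poly}(s)$, which proves the first claim of part 3. The second claim follows from a theorem in [AHVW, §6]: if, for every constant $c$, satisfiability of bounded fan-in formulas of size $k^c$ is decidable in time $O(2^k/k^c)$, then $\mathsf{NTIME}[2^{O(n)}]$ is not contained in non-uniform $\mathsf{NC}^1$.

For part 2, apply the construction to the adjacency formula, which has $2k$ variables. Connect three copies cyclically to obtain the trace of the cube of the adjacency matrix. The three linear orders, meeting at one node, form a carving of width $2k+O(\log s)$. So triangles can be counted in time $2^{(2\tau+\varepsilon)k}\mathrm{poly}(s)$.

For part 4, suppose the HOMFLYPT polynomial of knots is computable in time $c^{\mathrm{cw}}\mathrm{poly}(n)$. Specialising to the vector representation of $\mathfrak{sl}_N$ gives $\tau\le\log c/\log N$ for every $N\ge2$. Hence $\tau=0$. ∎
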